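\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{corollary}{Corollary}
\newtheorem*{facta}{Theorem A}
\newtheorem*{factb}{Theorem B}
\newtheorem*{factc}{Theorem C}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Hs}{{\mathbf H}}
\newcommand{\PP}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Cf}{C_{\rm fine}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

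\begin{document}

\title[Oscillation along thin cones]{Oscillation of harmonic functions along thin cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the shapes of cones along which a harmonic function in a half-space of dimension at least three must, almost everywhere, oscillate unless it converges along Brownian paths. Plane sectors have this property in every dimension. For each shape that lacks it there are harmonic functions of arbitrarily slow growth which tend to infinity along almost every cone of that shape.
\end{abstract}

\maketitle

\section{Introduction and main results}

This article concerns the boundary behavior of real harmonic functions along sets that lie between a ray and an open cone. Let $\Hs=\R^d\times(0,\infty)$ be the upper half-space of $\R^n$, where $n=d+1\ge3$. We write its points as $z=(\xi,y)$ and identify its boundary with $\R^d$.

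Two theorems of Lusin and Privalov \cite{LP} mark the extreme cases. A harmonic function in the disk may tend to $+\infty$ along almost every radius, but it cannot do so in Stolz angles at a set of points of positive measure. Kahane and Katznelson \cite{KK} showed that no unbounded radial majorant excludes the first possibility. A majorant only forces oscillation on the scale of the majorant itself \cite{BLMT,EM}. Lyubarskii and Malinnikova \cite{LM} measured this oscillation by a law of the iterated logarithm for functions with a two-sided Korenblum estimate, and their theorem was extended to half-spaces and doubling majorants in \cite{EMM}.

To obtain oscillation of the function itself one therefore has to enlarge the radius, and we ask by how much. In the plane it follows from a theorem of Meier \cite{Me} that two chords at each point suffice, because chords from nearby points enclose regions. In higher dimensions open cones suffice by the theorems of Calder\'on \cite{Cal} and Carleson \cite{Car}. There are also results on rays in terms of Baire category and the fine topology \cite{Y,G2,GH}. We know of no description of what happens in between.

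Let $K\subset\R^d$ be a non-empty compact set. Denote by $\cS$ the group of similarities $g(a)=b+tOa$ of $\R^d$, where $b\in\R^d$, $t>0$, $O\in O(d)$, with the measure $dg=db\,dt\,dO$. A \emph{$K$-cone} with vertex $x\in\R^d$ is a set
\[
\Gamma(x,g)=\{(x+y\,g(a),\,y):\ a\in K,\ y\ge0\},\qquad g\in\cS .
\]
The words ``almost every $K$-cone'' refer to the measure $dx\,dg$. If $K$ is a point, a segment or a ball, the $K$-cones are rays, plane sectors or solid cones respectively.

For a continuous function $f$ on $\Hs$ let $C(f,\Gamma)\subset[-\infty,\infty]$ be its cluster set at the vertex of $\Gamma$ along $\Gamma$. Let $\Cf(f,x)$ be its minimal fine cluster set at $x$, that is, the cluster set along a Brownian path that exits at $x$. We call $K$ \emph{massive} if it carries a probability measure $\mu$ such that, for some $C$,
\begin{equation}\label{eq:massive}
(\mu\times\mu)\{(a,a'):\ |a-a'|\le r\}\le Cr,\qquad r>0 .
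\end{equation}
This condition, which does not involve the dimension of the space, answers the question.

\begin{theorem}\label{th:main}
The following properties of $K$ are equivalent.
\begin{itemize}
\item[(1)] $K$ is massive.
\item[(2)] For every harmonic function $u$ in $\Hs$ and almost every $K$-cone $\Gamma$, either $C(u,\Gamma)=[-\infty,\infty]$, or $u$ has a finite minimal fine limit at the vertex and this limit belongs to $C(u,\Gamma)$.
\item[(3)] For every harmonic function $u$ in $\Hs$, the $K$-cones along which $u$ tends to $+\infty$ form a set of measure zero.
\item[(4)] No harmonic function with the Korenblum estimate $|u(\xi,y)|\le\log(e+1/y)$ tends to $+\infty$ along almost every $K$-cone.
\end{itemize}
\end{theorem}

By Frostman's lemma every compact set of positive one-dimensional Hausdorff measure is massive, and by the energy criterion no set of dimension less than one is. So the critical dimension of the cone is two for every $n\ge3$. At this dimension neither Riesz capacity nor length gives the right answer: a segment has zero $1$-capacity, and in Section 2 we construct a massive set of zero length.

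Theorem \ref{th:main} is a consequence of two stronger statements. The first one does not use harmonicity. Applied to $u/v$, where $v$ is any positive continuous gauge, it shows that the oscillation along almost every cone is at least as large as that along a Brownian path.

\begin{theorem}\label{th:pos}
Let $K$ be massive and let $f$ be continuous in $\Hs$. Then $\Cf(f,x)\subset C(f,\Gamma(x,g))$ for almost every $(x,g)$.
\end{theorem}

For all other $K$ nothing of this survives. By a \emph{majorant} we mean a non-increasing function $v:(0,\infty)\to[1,\infty)$ with $v(0+)=\infty$.

\begin{theorem}\label{th:neg}
Suppose that $K$ is not massive, and let $m$ be a Borel probability measure on $\cS$.
\begin{itemize}
\item[(a)] For every majorant $v$ there is a harmonic function $u$ in $\Hs$ such that $|u(\xi,y)|\le v(y)$ and $u\to+\infty$ along $\Gamma(x,g)$ for $dx\,dm$-almost every $(x,g)$.
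\item[(b)] For every continuous function $f$ in $\Hs$ there is a harmonic function $u$ in $\Hs$ such that $u-f\to0$ along $\Gamma(x,g)$ for $dx\,dm$-almost every $(x,g)$.
\end{itemize}
\end{theorem}

Here $m$ may be equivalent to $dg$, or it may be a point mass, which gives the translates of a single cone. In particular a harmonic function in $\R^3_+$ may tend to $+\infty$ along almost every straight line, which is impossible in the plane. The planar prototypes are due to Bagemihl and Seidel, who prescribed the radial behavior of an analytic function \cite{BS1} and found one whose modulus tends to infinity along almost all chords \cite{BS2}.

For sets that are somewhat smaller still, the inclusion of Theorem \ref{th:pos} is reversed. When $K$ is a point this is Littlewood's theorem in the form given in \cite{Da,LMT}.

\begin{proposition}\label{pr:litt}
Let $\cN(r)$ be the least number of balls of radius $r$ that cover $K$, and suppose that $\int_0^1\cN(r)\,dr<\infty$. Fix $g\in\cS$. If $f$ is continuous in $\Hs$, then $C(f,\Gamma(x,g))\subset\Cf(f,x)$ for almost every $x$. Every Green potential in $\Hs$ tends to zero along $\Gamma(x,g)$ for almost every $x$.
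\end{proposition}

Burkholder and Gundy \cite{BG} proved that for $n\ge3$ Brownian convergence of a harmonic function does not imply non-tangential convergence. Accordingly there is a second critical dimension, equal to $n-1$.

\begin{theorem}\label{th:nt}
{\rm (a)} Suppose that $K$ has Hausdorff dimension greater than $d-1$ or contains a piece of a $C^1$ hypersurface of $\R^d$. Let $u$ be harmonic in $\Hs$. For almost every $K$-cone on which $u$ is bounded from below near the vertex, $u$ has a finite non-tangential limit at the vertex.

{\rm (b)} Suppose that almost every line in $\R^d$ misses $K$. For every majorant $v$ there is a harmonic function with $|u(\xi,y)|\le v(y)$ that has a finite limit along almost every $K$-cone and is non-tangentially unbounded from above and from below at every boundary point.
\end{theorem}

Taking for $K$ a ball of dimension $k-1$, we obtain a complete picture for $k$-dimensional sectors.

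\begin{corollary}
A harmonic function in $\Hs$ can tend to $+\infty$ along a set of $k$-dimensional sectors of positive measure if and only if $k=1$. Boundedness in a $k$-dimensional sector implies non-tangential convergence at its vertex, for every harmonic function and almost every sector, if and only if $k\ge n-1$.
\end{corollary}

Both main proofs compare the probability that Brownian motion hits a set with the measure of the cones that meet it. For Theorem \ref{th:pos} we use a second moment argument, modeled on the intersection theorems of Kahane and Mattila (see \cite{Ma}) and on the Martin capacity of Benjamini, Pemantle and Peres \cite{BPP}. For Theorem \ref{th:neg} we need sets of large capacity that are met by very few cones. We obtain them by fractal percolation, whose parameters are fitted to $K$ by the minimax theorem. The use of percolation and of Lyons' theorem \cite{Ly} in intersection problems comes from Peres \cite{Pe}. Charges placed on these sets are then moved out of $\Hs$ by Runge's method (see \cite{G1}), and the resulting functions are summed in a lacunary series, as in \cite{KK,LM}.

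Section 2 contains the background and an example. Theorem \ref{th:pos} and Proposition \ref{pr:litt} are proved in Section 3. The random sets are constructed in Section 4 and are used in Section 5 to prove Theorems \ref{th:neg} and \ref{th:main}. Section 6 is devoted to Theorem \ref{th:nt}.

\section{Preliminaries}

\subsection{Shadows}
Let $\cS_R$ be the compact set of similarities with $|b|\le R$ and $1/R\le t\le R$, and put $\Lambda=\max\{|g(a)|:g\in\cS_R,\ a\in K\}$. The symbol $\lesssim$ denotes an inequality up to a constant factor, and $\simeq$ a two-sided one. The factor may depend on $n$, $K$ and $R$. Lebesgue measure and the measure $dg$ of a set are both denoted by $|\cdot|$.

If $m$ is a finite measure on $\cS_R$ and $Z\subset\R^n$ is open or compact, the \emph{shadow} of $Z$ is the number
\[
\sh_m(Z)=\int|\{x\in\R^d:\ \Gamma(x,g)\cap Z\ne\emptyset\}|\,dm(g).
\]
We write $\sh_\cA$ when $m$ is the restriction of $dg$ to a set $\cA\subset\cS_R$. The shadow is subadditive and is finite for bounded sets. Since cones are closed, the shadows of the $r$-neighborhoods of a compact set $F$ decrease to $\sh_m(F)$ as $r\to0$.

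\subsection{Brownian motion and thin sets}
Our reference here is \cite{Do}. We normalize the Green function of $\Hs$ by $\int_{\R^d}G(z,z')\,d\xi=\min(y,y')$. With $\bar z'=(\xi',-y')$ we have
\begin{equation}\label{eq:green}
G(z,z')\simeq\frac{yy'}{|z-z'|^{n-2}\,|z-\bar z'|^2}.
\end{equation}
A compact set $F\subset\Hs$ carries an equilibrium measure $\lambda_F$. Its potential $G\lambda_F(z)$ is the probability that Brownian motion, started at $z$ and killed on $\R^d$, hits $F$. Thus $G\lambda_F\le1$, with equality in the interior of $F$. Put
\[
\omega(F)=\int y\,d\lambda_F,\qquad \omega(Z)=\sup_{F\subset Z}\omega(F)\quad\text{for open }Z\subset\Hs .
\]

\begin{facta}[Doob]
Let $Z\subset\Hs$ be open. The points at which $Z$ is minimally thin form a measurable subset of $\R^d$. Almost every Brownian path visits $Z$ arbitrarily close to its lifetime if and only if $Z$ is not minimally thin at its exit point.
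\end{facta}

By definition, $c\in\Cf(f,x)$ if there is no neighborhood of $c$ whose preimage under $f$ is minimally thin at $x$. By Theorem A this is almost surely the cluster set along the path. A harmonic function of Brownian motion is a continuous local martingale, so it either has a finite limit or oscillates between $-\infty$ and $+\infty$. Hence for harmonic $u$ and almost every $x$,
\begin{equation}\label{eq:dich}
\Cf(u,x)\ \text{is a single real number or the whole of}\ [-\infty,\infty].
\end{equation}

\begin{lemma}\label{l:exh}
Let $Z\subset\Hs$ be open, let $E\subset\R^d$ be compact, and put $Z_\tau=\{z\in Z:\dist(z,E)<\tau\}$. Then
\[
\lim_{\tau\to0}\omega(Z_\tau)=|\{x\in E:\ Z\ \text{is not minimally thin at}\ x\}|.
\]
\end{lemma}

\begin{proof}
Start Brownian motion from Lebesgue measure on $\{y=1\}$. The exit point is then distributed according to Lebesgue measure. By the normalization of $G$, for $\tau\le1$ the paths that hit $Z_\tau$ have measure $\omega(Z_\tau)$. This number is finite, since after hitting $Z_1$ a path exits within distance $2$ of $E$ with probability bounded from below. A path hits all the sets $Z_\tau$ exactly when it ends in $E$ and visits $Z$ arbitrarily close to its lifetime. It remains to apply Theorem A.
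\end{proof}

We shall also use the local Fatou theorem in the form proved in \cite{Car}.

\begin{factb}[Carleson]
Let $u$ be harmonic in $\Hs$. At almost every $x$ such that $u$ is bounded from below in $\{|\xi-x|<y<\tau\}$ for some $\tau>0$, the function $u$ has a finite non-tangential limit.
\end{factb}

\subsection{Fractal percolation}
Let $Q_0\subset\R^n$ be a closed cube and let $\cD_j$ be the family of its $2^{nj}$ closed dyadic subcubes of generation $j$. Given $1=p_0\ge p_1\ge\dots\ge p_J>0$, mark each cube of $\cD_j$, $1\le j\le J$, with probability $p_j/p_{j-1}$, all choices being independent. A cube of $\cD_J$ \emph{survives} if it is marked together with all its ancestors of positive generation. The following estimate is a special case of the main theorem of \cite{Ly}.

\begin{factc}[Lyons]
Let $\cF\subset\cD_J$. For a probability distribution $\lambda$ on $\cF$ let $\lambda(Q)$ be the total mass of the cubes of $\cF$ contained in $Q$. If
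\[
\sum_{j=1}^J\Big(\frac1{p_j}-\frac1{p_{j-1}}\Big)\sum_{Q\in\cD_j}\lambda(Q)^2\ge M
\]
for every such $\lambda$, then the probability that some cube of $\cF$ survives is at most $2/M$.
\end{factc}

\subsection{Moving the poles}
We write $U^T=T*|z|^{2-n}$ for the Newtonian potential of a compactly supported distribution $T$, and $\capa$ for the corresponding capacity. We need the classical Runge argument with control at infinity.

\begin{lemma}\label{l:runge}
Let $V\subset\R^n$ be a bounded open set each component of which meets $\{y<0\}$. Let $T$ have compact support in $V$, and let $\ve>0$. There is a function $h$, harmonic in a neighborhood of $\overline\Hs$, such that $|h-U^T|\le\ve(1+|z|)^{-n}$ on $\overline\Hs\setminus V$.
\end{lemma}

\begin{proof}
Let $B$ be an open ball with $2B\subset V$. A function that is harmonic off a compact subset of $B$ and vanishes at infinity has a multipole expansion about the center of $B$. Its term of order $k\ge2$ is $O(2^{-k}(1+|z|)^{-n})$ outside $2B$. So the partial sums, which are singular only at the center, approximate the function off $V$ with the required weight.

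By a partition of unity we may assume that $T$ is supported in such a ball. Join it to a ball centered in $\{y<0\}$ by a finite chain of such balls, each containing the center of the preceding one. Now apply the approximation successively along the chain.
\end{proof}

\begin{example}
We construct a massive set of zero length in the plane. Starting from the unit square of mass one, let each retained dyadic square retain one, two or four of its children and divide its mass equally among them. The ratio $D(Q)$ of the mass to the side is multiplied by $2$, $1$ or $1/2$ respectively.

Suppose that in generation $k\ge1$ there are $2^k$ squares, all with $D=1$. Treat them one after another. The descendants of the square being treated retain one child for $k$ generations and then four children for $k$ generations, while all other squares retain two. In the end $D=1$ everywhere again, and we repeat the procedure.

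In each generation $\sum_Q D(Q)\,{\rm mass}(Q)\le1+2^k2^{-k}=2$, which gives \eqref{eq:massive}. On the other hand, the squares with $D=2^k$ produced in the round above cover the limit set, and their sides add up to $2^{-k}$.
\end{example}

\section{From Brownian paths to cones}

\subsection{The second moment}

\begin{lemma}\label{l:second}
Let $0<s<d$, and let $\mu$ be a probability measure on $K$ with $(\mu\times\mu)\{|a-a'|\le r\}\lesssim r^s$. Let $\cA\subset\cS_R$ be measurable, let $Z\subset\Hs$ be open, and let $d\nu=\rho\,dz$, where $\rho\ge0$ is continuous with compact support in $Z$. Then
\[
|\cA|^2\,\nu(Z)^2\lesssim\sh_\cA(Z)\iint_{y'\le y,\ |\xi-\xi'|\le2\Lambda y}\frac{d\nu(z)\,d\nu(z')}{y^{s}\,|z-z'|^{d-s}},
\]
with a constant independent of $\cA$, $Z$ and $\nu$.
\end{lemma}

\begin{proof}
Put
\[
X(x,g)=\int_0^\infty\!\!\int_K\rho(x+y\,g(a),y)\,d\mu(a)\,dy .
\]
This function vanishes unless $\Gamma(x,g)$ meets $Z$, and $\int X\,dx=\nu(Z)$ for each $g$. By the Cauchy--Schwarz inequality,
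\[
|\cA|^2\nu(Z)^2\le\sh_\cA(Z)\int_{\cS_R}\int_{\R^d}X^2\,dx\,dg .
\]

Fix $a\ne a'$ and set $p=g(a)$, $p'=g(a')$. Then $p-p'=tO(a-a')$, while for fixed $t$ and $O$ the point $p'$ is a translate of $b$. Hence the image of $dg|_{\cS_R}$ under $g\mapsto(p,p')$ has density $\lesssim|p-p'|^{-d}$. The density vanishes unless $|a-a'|\le R|p-p'|$ and $|p|,|p'|\le\Lambda$. We integrate this bound against $\mu\times\mu$, which does not charge the diagonal, and get
\[
\iint X^2\,dx\,dg\lesssim\int\frac{\rho(x+yp,y)\,\rho(x+y'p',y')}{|p-p'|^{d-s}}\,dx\,dp\,dp'\,dy\,dy' .
\]
Here $|p|,|p'|\le\Lambda$, and by symmetry we may assume that $y'\le y$.

Replace the variables $(x,p)$ by $\xi=x+yp$ and $\xi'=x+y'p'$. Then $dx\,dp=y^{-d}d\xi\,d\xi'$, $|\xi-\xi'|\le2\Lambda y$, and $y(p-p')=\xi-\xi'-(y-y')p'$. So $\rho(z)\rho(z')$ is integrated against a kernel not exceeding
\[
y^{-s}\int_{|p'|\le\Lambda}\frac{dp'}{|\xi-\xi'-(y-y')p'|^{d-s}} .
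\]
If $|\xi-\xi'|\ge2\Lambda(y-y')$, the last integral is $\lesssim|\xi-\xi'|^{s-d}$. Otherwise it is $\lesssim(y-y')^{s-d}$, because $s>0$. In both cases it is $\lesssim|z-z'|^{s-d}$.
\end{proof}

For $s=1$ the singularity of this kernel is exactly the Newtonian one. This gives the main estimate.

\begin{proposition}\label{pr:hall}
If $K$ is massive, then $|\cA|^2\,\omega(Z)\lesssim\sh_\cA(Z)$ for all open $Z\subset\Hs$ and all measurable $\cA\subset\cS_R$.
\end{proposition}

\begin{proof}
Let $F\subset Z$ be compact. Let $\lambda$ be the convolution of $\lambda_F$ with a smooth radial probability density of small support. Since $G(z,\cdot)$ is superharmonic, $G\lambda\le G\lambda_F\le1$. The measure $d\nu=y\,d\lambda$ has mass $\omega(F)$.

Apply Lemma \ref{l:second} with $s=1$. In the domain of integration $|z-\bar z'|\lesssim y$, so \eqref{eq:green} gives
\[
\frac1{y\,|z-z'|^{d-1}}\lesssim\frac{G(z,z')}{y'} .
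\]
The double integral is therefore $\lesssim\int G\lambda\,d\nu\le\omega(F)$. Hence $|\cA|^2\omega(F)\lesssim\sh_\cA(Z)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:pos}}
Let $\cE\subset\R^d\times\cS_R$ be measurable, with sections $\cE_x\subset\cS_R$. We apply the Lebesgue differentiation theorem to the $L^1(\cS_R)$-valued function $x\mapsto\mathbf 1_{\cE_x}$. It shows that for almost every $x_0$ the set $\cA=\cE_{x_0}$ satisfies
\begin{equation}\label{eq:leb}
\int_{|x-x_0|\le r}|\cA\setminus\cE_x|\,dx=o(r^d),\qquad r\to0 .
\end{equation}

Fix an open set $Z\subset\Hs$ and $\tau_0>0$. Let $\cE$ consist of the pairs $(x,g)\in\R^d\times\cS_R$ such that $Z$ is not minimally thin at $x$, while $\Gamma(x,g)$ misses $Z\cap\{y<\tau_0\}$. We claim that $\cE$ has measure zero.

Otherwise \eqref{eq:leb} holds at some $x_0$ with $|\cA|>0$. Let $E$ be the closed ball in $\R^d$ with center $x_0$ and radius $r$, and define $Z_\tau$ as in Lemma \ref{l:exh}. If $Z$ is minimally thin at $x$, then $\cE_x=\emptyset$. By \eqref{eq:leb} such points of $E$ have measure $o(r^d)$, and so
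\[
\lim_{\tau\to0}\omega(Z_\tau)=|E|-o(r^d).
\]
On the other hand, if $\tau<\tau_0$ and $\Gamma(x,g)$ meets $Z_\tau$, where $g\in\cS_R$, then $g\notin\cE_x$ and $\dist(x,E)\le(1+\Lambda)\tau$. Hence
\[
\limsup_{\tau\to0}\sh_\cA(Z_\tau)\le\int_E|\cA\setminus\cE_x|\,dx=o(r^d).
\]
For small $r$ these two relations contradict Proposition \ref{pr:hall}, which proves the claim.

Let $R$ and $1/\tau_0$ run through the positive integers. We see that almost every cone whose vertex is not a point of minimal thinness of $Z$ meets $Z$ arbitrarily close to the vertex. The theorem follows when $Z$ runs through the preimages under $f$ of a countable base of $[-\infty,\infty]$. \qed

\subsection{The reverse estimate}
We prove Proposition \ref{pr:litt}. Fix $g\in\cS_R$, let $m$ be the unit mass at $g$, and put
\[
M(x,z')=\sup\{G(z,z')/y:\ z\in\Gamma(x,g)\cap\Hs\}.
\]
We first show that $\int M(x,z')\,dx\lesssim1$. By translation and scaling we may take $z'=(0,1)$. Let $D(x)=\dist(z',\Gamma(x,g))$. For large $|x|$ we have $D(x)\gtrsim|x|$, so $M\lesssim|x|^{-n}$ by \eqref{eq:green}. For all $x$ we have $M\lesssim D(x)^{1-d}$. If $D(x)<r\le1/2$, then $\dist(-x,gK)\lesssim r$, and such $x$ form a set of measure $\lesssim\cN(r)r^d$. Consequently
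\[
\int M(x,z')\,dx\lesssim1+\sum_{j\ge1}2^{-j}\cN(2^{-j})<\infty .
\]

Let $Z\subset\Hs$ be open, and take compact sets $F,F'\subset Z$ with $F$ in the interior of $F'$. The balayage of the function $y$ onto $F$ is the potential of a measure $\lambda$ on $F$. It satisfies $G\lambda\le y$, with equality in the interior of $F$. Thus
\[
\lambda(F)=\int G\lambda_{F'}\,d\lambda=\int G\lambda\,d\lambda_{F'}\le\omega(F')\le\omega(Z).
\]
If $\Gamma(x,g)$ meets the interior of $F$, then $\int M(x,z')\,d\lambda(z')\ge1$. Integrating in $x$ and exhausting $Z$, we get $\sh_m(Z)\lesssim\omega(Z)$.

Now let $E$ be a compact set of points at which $Z$ is minimally thin. Lemma \ref{l:exh} gives $\sh_m(Z_\tau)\to0$. So for almost every point $x$ of minimal thinness the cone $\Gamma(x,g)$ misses $Z$ near its vertex. The first assertion follows as in the previous subsection. For the second one take $Z=\{p>\ve\}$, and recall that a Green potential $p$ is lower semicontinuous and has minimal fine limit zero almost everywhere \cite{Do}. \qed

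\section{Sets of large capacity with small shadows}

In this section and the next one $K$ is not massive, unless stated otherwise.

\subsection{Choice of the weights}
For a probability measure $\mu$ on $K$ put
\[
\Theta_j(\mu)=2^j\sum_I\mu(I)^2,
\]
where $I$ runs through the half-open dyadic cubes of $\R^d$ with side $2^{-j}$.

\begin{lemma}\label{l:minimax}
For every $M$ there are $J$ and numbers $\psi_1,\dots,\psi_J\ge0$ with sum one such that $\sum_j\psi_j\Theta_j(\mu)\ge M$ for all probability measures $\mu$ on $K$.
\end{lemma}

\begin{proof}
Points at distance less than $2^{-j}$ lie in the same cube or in adjacent cubes. Hence
\[
(\mu\times\mu)\{|a-a'|<2^{-j}\}\le3^d\,2^{-j}\,\Theta_j(\mu).
\]
Suppose that for every $J$ some $\mu_J$ satisfied $\Theta_j(\mu_J)\le M$ for $1\le j\le J$. The sets on the left are open, so a weak limit point of $\{\mu_J\}$ would satisfy \eqref{eq:massive}. Therefore there is $J$ such that $\max_{j\le J}\Theta_j(\mu)>M$ for all $\mu$.

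The quantities $\Theta_1,\dots,\Theta_J$ are continuous convex functions of the masses of those cubes of side $2^{-J}$ which meet $K$. These masses range over a finite-dimensional simplex, and the minimax theorem provides the weights.
\end{proof}

\subsection{Random sets}

\begin{lemma}\label{l:random}
Let $m$ be a finite measure on $\cS_R$, let $Q_0\subset\Hs$ be a closed cube with side $\delta$, and let $\eta>0$. There are a finite union of closed cubes $F\subset Q_0$ and a probability measure $\nu$ on $F$ such that
\[
\sh_m(F)<\eta\qquad\text{and}\qquad U^\nu\le C_n\delta^{2-n}\ \text{in }\R^n,
\]
where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Take a large $M$ and the weights from Lemma \ref{l:minimax}. Run the percolation in $Q_0$ with
\[
\frac1{p_j}=1+\sum_{i=1}^j4^i\psi_i,
\]
and let $F$ be the union of the surviving cubes.

We first estimate the capacity. Let $\sigma$ be Lebesgue measure on $F$ divided by $p_J\delta^n$, so that $\E\,\sigma(F)=1$. Suppose that $z$ and $z'$ do not lie on the faces of the cubes, and let $j\le J$ be the last generation in which they belong to the same cube. Then $\PP(z,z'\in F)=p_J^2/p_j$. The integral of $|z-z'|^{2-n}$ over $Q\times Q$ equals $c\,\ell^{n+2}$ for a cube $Q$ of side $\ell$, where $c=c(n)$. Hence the energy $I(\sigma)=\int U^\sigma d\sigma$ satisfies
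\[
\E\,I(\sigma)=c\,\delta^{-2n}\Big(\delta^{n+2}+\sum_{i=1}^J4^i\psi_i\,2^{ni}(2^{-i}\delta)^{n+2}\Big)=2c\,\delta^{2-n}.
\]
Since $\sigma(F)^2\le I(\sigma)\capa F$, the Cauchy--Schwarz inequality gives $\E\capa F\ge\delta^{n-2}/(2c)$. Also $\capa F\le\capa Q_0$. So there is $c_n>0$, depending only on $n$, such that
\begin{equation}\label{eq:cap}
\PP(\capa F\ge c_n\delta^{n-2})\ge c_n .
\end{equation}

Next fix a cone $\Gamma=\Gamma(x,g)$, $g\in\cS_R$, that meets $Q_0$. Let $\cF$ be the family of cubes of $\cD_J$ that meet $\Gamma$, and choose a point $z_T\in T\cap\Gamma$ for each $T\in\cF$. The map $\pi(z)=g^{-1}((\xi-x)/y)$ sends these points into $K$. Given a probability distribution $\lambda$ on $\cF$, let $\mu$ be its image under $T\mapsto\pi(z_T)$.

Let $I\subset\R^d$ be a dyadic cube of side $2^{-j}$. The set $\pi^{-1}(I)\cap Q_0$ lies within distance $O(2^{-j})$ of a line. It therefore meets at most $L2^j$ cubes $Q\in\cD_j$, where $L$ depends only on $n$, $R$ and $Q_0$. Let $\lambda(Q,I)$ be the total mass of the cubes $T\subset Q$ with $\pi(z_T)\in I$. Then
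\[
\sum_I\mu(I)^2\le L2^j\sum_I\sum_{Q\in\cD_j}\lambda(Q,I)^2\le L2^j\sum_{Q\in\cD_j}\lambda(Q)^2 .
\]
It follows that
\[
\sum_{j=1}^J4^j\psi_j\sum_{Q\in\cD_j}\lambda(Q)^2\ge\frac1L\sum_{j=1}^J\psi_j\Theta_j(\mu)\ge\frac ML .
\]
By Theorem C, $\PP(F\cap\Gamma\ne\emptyset)\le2L/M$. Integration over the cones gives $\E\sh_m(F)\le2L\sh_m(Q_0)/M$.

For large $M$ we thus have $\PP(\sh_m(F)\ge\eta)<c_n$. By \eqref{eq:cap} some realization satisfies both $\sh_m(F)<\eta$ and $\capa F\ge c_n\delta^{n-2}$. We take for $\nu$ its Newtonian equilibrium measure, normalized to have mass one.
\end{proof}

\section{Non-oscillation: Construction}

\subsection{Main lemma}

\begin{lemma}\label{l:main}
Let $m$ be a finite measure on $\cS_R$, let $\tau,\ve>0$, and let $\vf$ be a continuous function on $\R^n$ with compact support in $\{y<\tau\}$. There are a bounded open set $V\subset\{y<\tau\}$ and a function $h$, harmonic in a neighborhood of $\overline\Hs$, such that
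\[
\sh_m(V)<\ve\qquad\text{and}\qquad|h-\vf|\le\ve(1+|z|)^{-n}\quad\text{on }\overline\Hs\setminus V .
\]
\end{lemma}

\begin{proof}
We may assume that $\vf$ is smooth. Then $\vf=U^\rho$, where $\rho$ is a constant multiple of $\Delta\vf$. In this proof the constants may depend on $\vf$, but not on the small number $\delta$.

Consider the cubes $Q$ of the grid $\delta\Z^n$ that meet the support of $\rho$. They lie in $\{y<\tau\}$ if $\delta$ is small. Let $Q'$ be the closed cube concentric with $Q$ and half as large. If $Q'\subset\Hs$, take a set $F_Q\subset Q'$ and a measure $\nu_Q$ from Lemma \ref{l:random}, in such a way that $\sum_Q\sh_m(F_Q)<\ve$. Otherwise $Q'\subset\{y<0\}$, and we let $\nu_Q$ be normalized Lebesgue measure on $Q'$. Put
\[
\nu=\sum_Q\Big(\int_Q\rho\Big)\nu_Q,\qquad\sigma_Q=\rho\mathbf 1_Q\,dz-\Big(\int_Q\rho\Big)\nu_Q,\qquad\sigma=\sum_Q\sigma_Q ,
\]
so that $\vf-U^\nu=U^\sigma$.

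The measure $\sigma_Q$ has zero total mass and variation $\lesssim\delta^n$, and $|U^{\sigma_Q}|\lesssim\delta^2$ everywhere. Hence
\[
|U^{\sigma_Q}(z)|\lesssim\delta^{n+1}\big(\delta+\dist(z,Q)\big)^{1-n}.
\]
Since $|z|^{1-n}$ is locally integrable, summation gives $|U^\sigma|\lesssim\delta$ in $\R^n$.

To control the decay, let $B$ be a fixed ball containing all the cubes and the point $w=(0,-1)$. For every function $\chi$ that is Lipschitz on $B$ we have $|\int\chi\,d\sigma|\lesssim\delta\,{\rm Lip}\,\chi$. In particular $q=\int z'\,d\sigma(z')=O(\delta)$. The dipole $h_0(z)=q\cdot\nabla_w|z-w|^{2-n}$ is harmonic near $\overline\Hs$ and is $O(\delta)$ there. For large $|z|$ the function
\[
\chi(z')=|z-z'|^{2-n}-z'\cdot\nabla_w|z-w|^{2-n}
\]
has Lipschitz constant $O(|z|^{-n})$ on $B$, and $\int\chi\,d\sigma=U^\sigma(z)-h_0(z)$. Altogether,
\[
|\vf-U^\nu-h_0|\lesssim\delta(1+|z|)^{-n}\quad\text{on }\overline\Hs .
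\]
Fix $\delta$ so that this error is at most $\frac\ve2(1+|z|)^{-n}$.

It remains to remove the charges from $\Hs$. By Frostman's lemma $K$ has zero one-dimensional Hausdorff measure. So for each $\xi$ and $g$ the set $\{\xi-y\,g(a):a\in K,\ 0\le y\le\tau\}$ has zero two-dimensional Hausdorff measure. As $d\ge2$, this means that vertical segments have zero shadow.

Join each of the finitely many cubes forming the sets $F_Q$ to the plane $\{y=-1\}$ by a vertical segment. The cubes and segments form a compact set with shadow less than $\ve$. Let $V\subset\{y<\tau\}$ be its $r$-neighborhood, with $r$ so small that $\sh_m(V)<\ve$. Lemma \ref{l:runge} approximates the potential of $\nu|_{\Hs}$ within $\frac\ve2(1+|z|)^{-n}$. Adding $h_0$ and the potential of the rest of $\nu$ to this approximation, we obtain $h$.
\end{proof}

\subsection{Lacunary series}
For a probability measure $m$ on $\cS$ let $m_k$ be its restriction to $\cS_k$. For a function $h$ on $\overline\Hs$ put $\tilde h(\xi,y)=\sum_{l\in\Z^d}h(\xi+l,y)$. The next lemma holds for every $K$.

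\begin{lemma}\label{l:lac}
Let $\vf$ be continuous with compact support in $\{y<1\}$. Suppose that the functions $h_k$ are harmonic near $\overline\Hs$, that the sets $V_k\subset\{y<1\}$ are bounded and open, and that
\begin{equation}\label{eq:blocks}
\sh_{m_k}(V_k)\le2^{-k},\qquad|h_k-\vf|\le2^{-k}(1+|z|)^{-n}\quad\text{on }\overline\Hs\setminus V_k .
\end{equation}
For every majorant $v$ there are positive integers $N_k$ with $N_{k+1}\ge4N_k$ such that
\begin{equation}\label{eq:series}
u(z)=\sum_{k\ge1}\tilde h_k(N_kz)
\end{equation}
is harmonic in $\Hs$ and $|u(\xi,y)|\lesssim v(y)$. Moreover, on $dx\,dm$-almost every cone,
\begin{equation}\label{eq:tail}
|\tilde h_k(N_kz)-\tilde\vf(N_kz)|\lesssim2^{-k}\quad\text{for all sufficiently large }k .
\end{equation}
\end{lemma}

\begin{proof}
Since $n>d$, each $\tilde h_k$ is bounded and continuous on $\overline\Hs$ and harmonic in $\Hs$. We have $|\tilde h_k-\tilde\vf|\lesssim2^{-k}$ off $V_k+\Z^d$. In particular $|\tilde h_k|\lesssim2^{-k}$ for $y\ge1$, so the series converges locally uniformly in $\Hs$.

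Choose $N_k$ so large that $v(1/N_k)\ge\sum_{i\le k}\sup|\tilde h_i|$. For a given $y$, the terms with $N_ky<1$ then contribute at most $v(y)$, and the other terms contribute $O(1)$.

Consider the pairs $(x,g)\in[0,1)^d\times\cS_k$ for which $\Gamma(x,g)$ meets $N_k^{-1}(V_k+\Z^d)$. Since $N_k\Gamma(x,g)=\Gamma(N_kx,g)$ and $N_k$ is an integer, their $dx\,dm$-measure is at most $\sh_{m_k}(V_k)$. Now \eqref{eq:tail} follows from the Borel--Cantelli lemma and periodicity.
\end{proof}

\subsection{Proof of Theorems \ref{th:neg} and \ref{th:main}}
For part (a) of Theorem \ref{th:neg} choose a continuous $\vf\ge0$ with compact support in $\{y<1\}$ such that $\tilde\vf\ge1$ for $0\le y\le1/2$. Lemma \ref{l:main} provides $h_k$ and $V_k$ satisfying \eqref{eq:blocks}. By \eqref{eq:tail}, on almost every cone the function \eqref{eq:series} satisfies
\[
u(\xi,y)\ge\#\{k:\ N_ky\le1/2\}-O(1).
\]
Thus $u\to+\infty$ along this cone, and a small positive multiple of $u$ is the required function.

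For part (b) put $t_k=2^{-k}$ and $f_k(\xi,y)=f(\xi,\max(y,t_k))$. Let $\chi_k:\overline\Hs\to[0,1]$ be continuous, with compact support in $\{y<t_{k-2}\}$, and equal to $1$ when $|\xi|\le k$ and $y\le t_{k-1}$. Start with $u_0=0$. Given $u_{k-1}$, let
\[
\vf_k=\chi_k\,(f_k-u_{k-1}),
\]
extended to $\R^n$ as an even function of $y$. Apply Lemma \ref{l:main} to $\vf_k$ and $m_k$, with $\tau=t_{k-2}$ and $\ve=2^{-k}$. This gives $h_k$ and $V_k$, and we set $u_k=u_{k-1}+h_k$. Since $|h_k|\le2^{-k}$ for $y\ge t_{k-2}$, the functions $u_k$ converge to a function $u$ harmonic in $\Hs$.

By the Borel--Cantelli lemma almost every cone misses $V_k$ for all large $k$. Let $z$ lie on such a cone, with $t_k\le y\le t_{k-1}$ and $k$ large. Then
\[
|u_k(z)-f(z)|=|h_k(z)-\vf_k(z)|\le2^{-k}.
\]
Consequently $|\vf_{k+1}(z)|\le2^{-k}$, while $\vf_i(z)=0$ for $i\ge k+2$. Hence $|u(z)-f(z)|\le3\cdot2^{-k}$, and Theorem \ref{th:neg} is proved.

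In Theorem \ref{th:main}, the implication $(1)\Rightarrow(2)$ follows from Theorem \ref{th:pos} and \eqref{eq:dich}. The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are clear. Finally, $(4)\Rightarrow(1)$ is Theorem \ref{th:neg}(a) with $v(y)=\log(e+1/y)$ and $m$ equivalent to $dg$. \qed

\section{Non-tangential limits}

\subsection{Shadows of curves}

\begin{lemma}\label{l:curve}
Let $K$ be as in Theorem \ref{th:nt}(a), and let $\cA\subset\cS_R$ have positive measure. There is $c>0$ with the following property. If an open set $Z\subset\Hs$ contains a path from $z_0=(\xi_0,y_0)$ to a point at distance $y_0/4$ from $z_0$, then
\[
\sh_\cA\big(Z\cap B(z_0,y_0/2)\big)\ge c\,y_0^d .
\]
\end{lemma}

\begin{proof}
By translation and scaling we may take $z_0=(0,1)$. For $0\le r\le1/4$ let $z(r)$ be the first point of the path at distance $r$ from $z_0$.

Suppose that $K$ has dimension greater than $d-1$. By Frostman's lemma, Lemma \ref{l:second} applies with some $s\in(d-1,d)$. The image of Lebesgue measure on $[0,1/4]$ under $r\mapsto z(r)$ gives each ball a mass not exceeding its diameter. The same is true of a slight mollification $\nu$ of this measure, which is supported in $Z\cap B(z_0,1/2)$. As $d-s<1$, the double integral in Lemma \ref{l:second} is bounded independently of the path, and the assertion follows.

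Suppose now that $K$ contains a piece of a $C^1$ hypersurface through a point $a_0$, with unit normal $e$ at $a_0$. For $g\in\cS_R$ decompose vectors of $\R^d$ as $x=(x',x'')$, where $x''=x\cdot Oe$ and $x'\perp Oe$. Consider the linear map
\[
\Phi_g(z)=\xi-y\,g(a_0)=(\Phi_g'(z),\Phi_g''(z)).
\]
For $z\ne0$ the equality $\Phi_g''(z)=0$ holds only on a null set of $g$; to see this, vary $b$ if $y\neq0$ and vary $O$ if $y=0$. By compactness of the unit sphere there is $c_1>0$ such that
\begin{equation}\label{eq:norm}
\int_\cA|\Phi_g''(z)|\,dg\ge c_1|z|,\qquad z\in\R^n .
\end{equation}

Given $\ve>0$, there is $r_0\in(0,1)$ such that for every $g\in\cS_R$ the set $gK-g(a_0)$ contains a graph $\{(w,\beta_g(w)):|w|\le r_0\}$, where $\beta_g(0)=0$ and $|\nabla\beta_g|\le\ve$. Put $r=r_0/(4+4\Lambda)$. If $|x'-\Phi_g'(z_0)|\le r_0/4$, then the function
\[
\Psi(z)=\Phi_g''(z)-y\,\beta_g\Big(\frac{\Phi_g'(z)-x'}{y}\Big)
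\]
is defined for $|z-z_0|\le r$, and its second term has Lipschitz constant at most $C\ve$, where $C=C(\Lambda)$. The equality $\Psi(z)=x''$ implies that $z\in\Gamma(x,g)$.

Hence $\Gamma(x,g)$ meets the path inside $B(z_0,1/2)$ whenever $x''$ lies between $\Psi(z_0)$ and $\Psi(z(r))$. This interval has length at least $|\Phi_g''(z(r)-z_0)|-C\ve r$. Integrating over $x'$ and $g$ and using \eqref{eq:norm}, we find that the shadow is $\gtrsim r_0^{d-1}r\,(c_1-C\ve|\cA|)$. It remains to take $\ve$ small.
\end{proof}

We now prove Theorem \ref{th:nt}(a). Fix $M$, $\tau_0$ and $R$. Let $\cE$ be the set of pairs $(x,g)\in\R^d\times\cS_R$ such that $u\ge-M$ on $\Gamma(x,g)\cap\{0<y<\tau_0\}$. Let $x_0$ satisfy \eqref{eq:leb} with $|\cA|>0$, and put $Z=\{u<-M\}$.

By the minimum principle no component of $Z$ is relatively compact in $\Hs$. So Lemma \ref{l:curve} applies to every $z_0\in Z$. Suppose that $|\xi_0-x_0|<y_0<\tau_0/2$. If $g\in\cA$ and $\Gamma(x,g)$ meets $Z\cap B(z_0,y_0/2)$, then $|x-x_0|\lesssim y_0$ and $g\notin\cE_x$. By \eqref{eq:leb} the shadow in Lemma \ref{l:curve} is $o(y_0^d)$, which is impossible for small $y_0$.

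Hence $u\ge-M$ in $\{|\xi-x_0|<y<\tau\}$ for some $\tau>0$. By Theorem B, $u$ has a finite non-tangential limit at almost every $x$ with $|\cE_x|>0$. By Fubini's theorem this covers almost all pairs in $\cE$. Finally we let $M$, $R$ and $1/\tau_0$ run through the positive integers. \qed

\subsection{Example}
We prove Theorem \ref{th:nt}(b). Let $m$ be a probability measure equivalent to $dg$, and let $\gamma$ be the vertical segment from $z_*=(0,1/2)$ to $(0,-1)$. If $x\ne0$ and $\Gamma(x,g)$ meets $\gamma$, then the line $g^{-1}(\R x)$ meets $K$. For fixed $x$ the distribution of this line is absolutely continuous with respect to the invariant measure on lines. So $\gamma$ has zero shadow, and it has connected open neighborhoods $V_k\subset\{|\xi|<1/4,\ -2<y<1\}$ with $\sh_{m_k}(V_k)\le2^{-k}$.

Suppose that $h_1,\dots,h_{k-1}$ have been chosen. The function
\[
H(z)=\kappa\,\xi_1\xi_2\,|z-z_*|^{-n-2}
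\]
is the potential of a distribution supported at $z_*$. For small $\kappa>0$ we have $|H|\le2^{-k-1}(1+|z|)^{-n}$ off $V_k$. Choose points $z_k^\pm\in V_k\setminus\gamma$ of height at least $1/4$ at which
\[
\pm H(z_k^\pm)\ge k+\sum_{i<k}\sup|\tilde h_i| .
\]
Apply Lemma \ref{l:runge} to $H$ in a connected neighborhood of $\gamma$ that lies in $V_k$ and does not contain $z_k^\pm$. We obtain a function $h_k$ that satisfies \eqref{eq:blocks} with $\vf=0$, and $|h_k-H|\le1$ at $z_k^\pm$.

Let $u$ be given by \eqref{eq:series}. By \eqref{eq:tail} the series converges uniformly on almost every cone. Its terms are continuous on $\overline\Hs$, so $u$ has a finite limit along each such cone.

At the points $N_k^{-1}(z_k^\pm+l)$, $l\in\Z^d$, the $k$-th term equals $H(z_k^\pm)+O(1)$. The later terms add up to $O(1)$, because $N_{k+1}\ge4N_k$. Hence $\pm u\ge k-O(1)$ at these points. For every $x$ and $k$, some of them, of either sign, lie in the cone $|\xi-x|\le4\sqrt d\,y$. A small multiple of $u$ therefore has all the required properties. \qed

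\subsection{Concluding remarks}
The exceptional null set of cones in Theorem \ref{th:main} cannot be avoided. A planar Lusin--Privalov function of the variables $(\xi_1,y)$ tends to $+\infty$ along almost every translate of a vertical sector orthogonal to the $\xi_1$-axis.

For $n=3$ the two critical dimensions coincide, but the two properties remain different. The four-corner Cantor set has positive length and is missed by almost every line \cite{Ma}, so both Theorem \ref{th:pos} and Theorem \ref{th:nt}(b) apply to it. Thus the Lusin--Privalov theorem depends only on the size of $K$, while the local Fatou theorem also depends on its geometry. For the latter we do not have a necessary and sufficient condition when $K$ has dimension exactly $d-1$.

\end{document}
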